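\documentclass{amsart}

\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pac}{\PP^{\scriptstyle\textrm{!`}}}
\newcommand{\Cat}{\infty\textsf{-}\PP_\infty\textsf{-alg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}

\title{Limits and colimits of homotopy algebras}
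\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N40; Secondary 18M70, 18A30}
\keywords{Homotopy algebra, infinity-morphism, model category, operad.}

\begin{document}

\begin{abstract}
We determine, for every Koszul operad, whether the category of homotopy algebras and infinity-morphisms has equalizers, coequalizers or coproducts. This answers a question of Vallette and classifies the operads for which his ``almost model category'' is a model category. For instance, homotopy commutative algebras have coequalizers, whereas homotopy Lie algebras do not. We also prove that, as soon as the operad has an operation with several inputs, the fibrations are exactly the morphisms that admit all pullbacks. It follows that the bare category of infinity-morphisms determines the whole homotopy theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

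A homotopy theory in the sense of D. Quillen has two ingredients: a category with limits and colimits, and a choice of weak equivalences, fibrations and cofibrations. The second ingredient is usually additional data, since one category can carry many model structures. Homotopy algebras behave differently in both respects, and this paper shows that the two differences are related.

\smallskip

Let $\PP$ be a Koszul operad and let $\Cat$ be the category of $\PP_\infty$-algebras and $\infty$-morphisms. Extending the work of Lef\`evre-Hasegawa on $A_\infty$-algebras \cite{LH03}, Vallette \cite{Val20} showed that this category satisfies the axioms of a model category, apart from the one on limits and colimits. It has products and pullbacks of fibrations. He observed that $A_\infty$-algebras lack coproducts, and he left open the existence of equalizers and coequalizers \cite[Section~4.1]{Val20}.

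\smallskip

The answers known to us are counterexamples in the associative case. Canonaco--Ornaghi--Stellari \cite[Section~1.5]{COS19} showed that $A_\infty$-categories lack equalizers, and Ornaghi \cite{Orn26} recently showed that $A_\infty$-algebras lack coequalizers. In the present paper, we answer the question for all Koszul operads, homogeneous or not, with no finiteness assumption. This includes the bar-cobar resolution of any reduced augmented operad. The answer is not always negative.

\smallskip

Let us call $\PP$ \emph{unary} when it is concentrated in arity one. For all the other operads, we show that the fibrations are the only morphisms that can always be pulled back. The missing limits therefore carry information: they single out the fibrations, and with them the weak equivalences.

\begin{theointro}[\ref{theo:Pullback} and \ref{theo:Intrinsic}]
Suppose that $\PP$ is not unary. An $\infty$-morphism admits pullbacks along all $\infty$-morphisms if and only if it is a fibration. The fibrations, the cofibrations and the $\infty$-quasi-isomorphisms are determined by the category $\Cat$ alone.
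\end{theointro}

Coequalizers are governed by the \emph{enveloping coalgebras} $U(K)$ of the cofree coalgebras $\Pac(K)$ over the Koszul dual cooperad. These are ordinary coassociative coalgebras, and they contain $U(0)=\Pac(1)$. We write $H^\bullet_U$ for the cohomology of comodules over $U$.

\begin{theointro}[\ref{theo:Coeq}]
The category $\Cat$ has coequalizers if and only if, for every graded vector space $K$,
$$H^2_{U(K)}\big(U(0)\big)=0\qquad\text{and}\qquad H^3_{U(K)}(\KK)=0\ .$$
\end{theointro}

When there is no generator of arity one, this amounts to a Nielsen--Schreier property for the Koszul dual (Corollary~\ref{coro:NS}), a property studied by Umirbaev \cite{Umi94} and Dotsenko--Umirbaev \cite{DU23}. The main example is the Shirshov--Witt theorem on subalgebras of free Lie algebras, which corresponds to the existence of coequalizers of $C_\infty$-algebras.

\smallskip

Equalizers are rarer, because their existence forces that of all limits and colimits.

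\begin{theointro}[\ref{theo:Model}]
The category $\Cat$ has equalizers if and only if $\PP$ is unary and its quadratic part $q\PP$ vanishes in weight $3$. In this case, it is a complete and cocomplete model category in which every object is fibrant and cofibrant.
\end{theointro}

Here are the answers in the usual cases.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
{\sc Homotopy version of}\rule{0pt}{10pt} & {\sc Coequalizers} & {\sc Coproducts} & {\sc Equalizers}\\
\hline
associative, Lie, pre-Lie algebras\rule{0pt}{10pt} & no & no & no\\
Poisson, Gerstenhaber, BV algebras & no & no & no\\
commutative, permutative algebras & yes & no & no\\
non-unary operad, bar-cobar resolution & yes & no & no\\
mixed complexes & yes & yes & yes\\
modules, bar-cobar resolution & yes & yes & yes\\
\hline
\end{tabular}
\end{center}
\medskip

These results complete the theory of \cite{Val20}. They do not supersede it, and the first and third theorems rely on it. They concern strict limits and colimits only, since homotopy limits and colimits always exist.

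\smallskip
\noindent
\textbf{Layout.} Section~1 collects what we need about cofree coalgebras. Section~2 treats pullbacks, Section~3 colimits, and Section~4 equalizers and examples. Appendix~\ref{app:Lemma} proves the elimination lemma on which the construction of coequalizers rests.

\smallskip
\noindent
\textbf{Prerequisites.} We use the operadic language and the notation of \cite{LV12}.

\smallskip
\noindent
\textbf{Framework.} The ground field $\KK$ has characteristic $0$. Vector spaces are $\ZZ$-graded, and subspaces and elements are homogeneous. Operads and cooperads vanish in arity $0$. The operad $\PP=\PP(E,R)$ comes with a quadratic-linear Koszul presentation, as in \cite[Section~1]{Val20}, and $q\PP=\PP(E,qR)$ is the associated homogeneous operad. All coalgebras are conilpotent.

\section{Recollections}

\subsection{Homotopy algebras}

We write $\CC:=\Pac$ for the Koszul dual cooperad. It is weight graded, with $\CC^{(0)}=\mathrm{I}$, $\CC^{(1)}=sE$ and $\CC^{(2)}=s^2qR$. Its differential lowers the weight by one and vanishes in weight one. We denote by $\overline{\CC}$ its part of positive weight.

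A \emph{dg coalgebra} is a coalgebra over the comonad
$$V\mapsto\CC(V)=\bigoplus_{n\ge1}\CC(n)\otimes_{\Sy_n}V^{\otimes n}$$
on chain complexes. A \emph{graded coalgebra} is defined in the same way, after forgetting all the differentials. In both categories, colimits are computed on the underlying spaces, the zero map is a morphism, and morphisms $C\to\CC(V)$ correspond to chain maps, respectively linear maps, $C\to V$. A dg coalgebra is \emph{quasi-free} when its underlying graded coalgebra is cofree.

We identify $\Cat$ with the full subcategory of quasi-free dg coalgebras. A $\PP_\infty$-algebra $A$ thus becomes a dg coalgebra $(\CC(A),d)$, and the first component $f_{(0)}$ of an $\infty$-morphism is its restriction to $A$. One calls $f$ a \emph{weak equivalence} (or $\infty$-quasi-isomorphism), a \emph{fibration} or a \emph{cofibration} when $f_{(0)}$ is a quasi-isomorphism, is surjective or is injective, respectively.

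\begin{theo}[{\cite[Theorems~2.1 and~4.1]{Val20}}]\label{theo:Vallette}\leavevmode
\begin{enumerate}
\item Let $C'\subset C$ be dg coalgebras such that the map $\Omega_\kappa C'\to\Omega_\kappa C$ between their cobar constructions is a quasi-isomorphism. Every morphism from $C'$ to a quasi-free dg coalgebra extends to $C$.
\item The three classes above satisfy the two-out-of-three, retract, lifting and factorization axioms in $\Cat$. Finite products and pullbacks of fibrations exist, and all objects are fibrant and cofibrant.
\end{enumerate}
\end{theo}

\subsection{Cofree coalgebras}

Let $C$ be a graded coalgebra. We denote by $\bar\Delta\colon C\to\overline{\CC}(C)$ its reduced coproduct and by $\Prim C$ the kernel of $\bar\Delta$. The \emph{weight filtration} $\Prim C=F_0C\subset F_1C\subset\cdots$ is exhaustive, is preserved by morphisms, and satisfies
$$\bar\Delta(F_nC)\subset\overline{\CC}(F_{n-1}C)\ ,$$
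see \cite[Section~2.2]{Val20}. For $C=\CC(V)$, it is the filtration by the weight of $\CC$, and $\Prim C=V$. Induction on $n$ shows that every element of $F_nC$ lies in a finite dimensional subcoalgebra.

The following facts are standard. We give the proofs because we need them without finiteness assumptions.

\begin{lemm}\label{lemm:Cofree}
The following properties hold for graded coalgebras.
\begin{enumerate}
\item A morphism that is injective on primitive elements is injective.
\item A morphism between cofree coalgebras that is bijective on primitive elements is an isomorphism.
\item If $C$ is cofree, then every morphism $D'\to C$ extends along every inclusion $D'\subset D$. Conversely, if this holds for all finite dimensional $D$, then $C$ is cofree.
\item Retracts and filtered colimits of cofree coalgebras are cofree.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Suppose that $f$ is injective on $F_{n-1}$, with $n\ge1$, and kills $c\in F_n$. Then $\overline{\CC}(f)$ kills $\bar\Delta c\in\overline{\CC}(F_{n-1})$. So $c$ is primitive, hence zero.

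(2) The associated graded map for the weight filtration is $\CC(f_{(0)})$.

(3) The first assertion holds since linear maps extend. For the converse, choose a projection of $C$ onto $V:=\Prim C$. By (1), it identifies $C$ with a subcoalgebra of $\CC(V)$ that contains $V$. Suppose that $C\ne\CC(V)$, and take $c\in\CC(V)\setminus C$ of least filtration. Then $\bar\Delta c\in\overline{\CC}(D')$ for some finite dimensional subcoalgebra $D'\subset C$. So $D:=D'\oplus\KK c$ is a subcoalgebra of $\CC(V)$, and the inclusion of $D'$ extends to a morphism $r\colon D\to C$. We have $\bar\Delta r(c)=\bar\Delta c$, so $c-r(c)\in V\subset C$. This is a contradiction.

(4) The criterion in (3) passes to retracts. It also passes to filtered colimits: since the functor $\CC(-)$ commutes with them, a morphism from a finite dimensional coalgebra to such a colimit factors through one of the terms.
\end{proof}

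By (2), when $C$ is cofree, \emph{any} projection onto $\Prim C$ induces an isomorphism $C\cong\CC(\Prim C)$. If $C$ carries an extra grading compatible with its coproduct, this isomorphism can thus be chosen homogeneous.

\subsection{Comodules}

Let $U=\KK\oplus\overline{U}$ be a connected weight graded coassociative coalgebra. It is a cooperad concentrated in arity one, so Lemma~\ref{lemm:Cofree} applies to its left comodules. For a comodule $M$, we denote by $H^\bullet_U(M)$ the cohomology of the cobar complex
$$M\to\overline{U}\otimes M\to\overline{U}^{\otimes2}\otimes M\to\cdots\ .$$
These functors give rise to long exact sequences and commute with direct sums and filtered colimits. They vanish in positive degrees on cofree comodules, and $H^0_U(M)=\Prim M$.

\begin{lemm}\label{lemm:Comod}\leavevmode
\begin{enumerate}
\item A comodule $M$ is cofree if and only if $H^1_U(M)=0$.
\item If $H^i_U(\KK)=0$ for some $i\ge1$, then $H^j_U(M)=0$ for all $M$ and all $j\ge i$.
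\end{enumerate}
\end{lemm}

\begin{proof}
A projection onto $\Prim M$ gives an exact sequence $0\to M\to U\otimes\Prim M\to M'\to0$, and $H^{j+1}_U(M)\cong H^j_U(M')$ for all $j\ge0$. The case $j=0$ proves (1), since a comodule without primitive elements is zero. For (2), the quotients of the weight filtration of $M$ are sums of shifts of $\KK$. So $H^i_U(M)=0$ for all $M$, and we conclude by induction on $j$.
\end{proof}

\subsection{Enveloping coalgebras}

\begin{defi}
The \emph{enveloping coalgebra} of the cofree graded coalgebra $\CC(K)$ is
$$U(K):=\bigoplus_{m\ge0}\CC(m+1)\otimes_{\Sy_m}K^{\otimes m}\ .$$
\end{defi}

The part of $\CC(K\oplus N)$ that is linear in $N$ is $U(K)\otimes N$. Let $D=D_0\oplus D_1\oplus\cdots$ be a graded coalgebra with an extra $\NN$-grading such that $D_0=\CC(K)$. Its coproduct, followed by the projection $D_0\to K$, defines a map
$$\rho\colon D_1\to U(K)\otimes D_1\ ,$$
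which is natural for the homogeneous morphisms that restrict to the identity of $D_0$. For $D=\CC(K\oplus\KK)$, this map is the coproduct of $U(K)$. In general, $\rho$ is the degree one part of a morphism $D\to\CC(K\oplus D_1)$. Naturality for this morphism shows that $U(K)$ is coassociative and that $D_1$ is a left comodule over it.

The coalgebra $U(K)$ is connected weight graded. It is also graded by the degree $m$ in $K$, and its part $U(0)=\CC(1)$ of degree $0$ is both a subcoalgebra and a quotient.

\begin{lemm}\label{lemm:Linear}
Let $D$ be as above. If $D$ is cofree, then $D_1$ is a cofree $U(K)$-comodule. If $D_1$ is a cofree comodule, then any projection $p$ onto its space $N$ of primitive elements induces an isomorphism of coalgebras
$$D_0\oplus D_1\cong\CC(K)\oplus\big(U(K)\otimes N\big)\subset\CC(K\oplus N)\ .$$
\end{lemm}

\begin{proof}
For the first assertion, extend $D_0\to K$ to a homogeneous projection onto $\Prim D$, and look at the degree one part of the resulting isomorphism. For the second one, the morphism defined by $D_0\to K$ and $p$ is the identity in degree zero and $(\id\otimes p)\rho$ in degree one.
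\end{proof}

\section{Pullbacks and fibrations}

In this section, the operad $\PP$ is not unary. We fix a nonzero element $e\in\CC^{(1)}(n)$ with $n\ge2$.

\subsection{Main theorem}

\begin{theo}\label{theo:Pullback}
An $\infty$-morphism $f\colon A\rightsquigarrow B$ admits a pullback along every $\infty$-morphism with target $B$ if and only if it is a fibration.
\end{theo}

The model to keep in mind is the function $xy$ on the plane. It vanishes on the two axes, and no smooth subspace contains both of them and lies in its zero set. We build such a function in the direction of any element of $B$.

\subsection{A test morphism}

Let $b\in B$. Consider the acyclic complex $W$ with basis $w_1,\ldots,w_n$, $dw_1,\ldots,dw_n$, where the degrees are chosen so that
$$c:=e\otimes w_1\otimes\cdots\otimes w_n\in\CC^{(1)}(W)$$
has the degree of $b$. We write $W=W_1\oplus W_2$, where $W_1$ is spanned by $w_1$ and $dw_1$, and $W_2$ by the other basis elements. The dg coalgebra $\CC(W)$ contains $\CC(W_1)\oplus\CC(W_2)$.

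\begin{lemm}\label{lemm:Test}
There is a morphism of dg coalgebras $g\colon\CC(W)\to(\CC(B),d)$ that vanishes on $\CC(W_1)\oplus\CC(W_2)$ and sends $c$ to $b$.
\end{lemm}

\begin{proof}
Consider the dg coalgebra $N:=\CC(W)/\big(\CC(W_1)\oplus\CC(W_2)\big)$. The elements $c$ and
$$dc=\sum_{i=1}^n\pm\, e\otimes w_1\otimes\cdots\otimes dw_i\otimes\cdots\otimes w_n$$
are nonzero in $N$, since they involve both $W_1$ and $W_2$. They are primitive there, since they have weight one and $W$ maps to zero. So they span an acyclic dg subcoalgebra $N'\subset N$ with zero reduced coproduct. The assignment $c\mapsto b$, $dc\mapsto db$ defines a morphism $N'\to(\CC(B),d)$.

The complex $\Omega_\kappa N'=\PP(N')$ is acyclic. The complex $\Omega_\kappa N$ has the form
$$\bigoplus_{p+q\ge1}M(p,q)\otimes_{\Sy_p\times\Sy_q}\big(W_1^{\otimes p}\otimes W_2^{\otimes q}\big)$$
for some complexes $M(p,q)$, because the differential of $\CC$ and the twisting by $\kappa$ act only on the operations. It is acyclic too, by the theorems of K\"unneth and Maschke. By Theorem~\ref{theo:Vallette}--(1), the morphism extends from $N'$ to $N$.
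\end{proof}

\subsection{Proof of Theorem~\ref{theo:Pullback}}

\begin{proof}
Fibrations admit pullbacks by Theorem~\ref{theo:Vallette}--(2). Conversely, let $b\in B$, and suppose that $f$ has a pullback $X$ in $\Cat$ along the morphism $g$ of Lemma~\ref{lemm:Test}.

For $i=1,2$, the dg coalgebra $\CC(W_i)$ is quasi-free. Its zero map to $\CC(A)$ and its inclusion into $\CC(W)$ define a morphism $\CC(W_i)\to X$. Since $X$ is cofree as a graded coalgebra, the sum of these two morphisms extends to a morphism of \emph{graded} coalgebras $\CC(W)\to X$. Composing with the two projections, we get morphisms of graded coalgebras
$$x\colon\CC(W)\to\CC(A)\quad\text{and}\quad z\colon\CC(W)\to\CC(W)\ ,\qquad\text{with}\quad fx=gz\ ,$$
such that $x$ vanishes on $W$ and $z$ is the identity on $W$. Now $\bar\Delta c$ involves only elements of $W$. Hence $x(c)$ and $z(c)-c$ are primitive, that is $x(c)\in A$ and $z(c)-c\in W$. As $g$ vanishes on $W$, we obtain
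$$f_{(0)}\big(x(c)\big)=g\big(z(c)\big)=g(c)=b\ .$$
So $f_{(0)}$ is surjective.
\end{proof}

\subsection{The category determines the homotopy theory}

\begin{theo}\label{theo:Intrinsic}
Let $\PP$ and $\PP'$ be Koszul operads, neither of them unary. Any equivalence of categories $\Cat\simeq\infty\textsf{-}\PP'_\infty\textsf{-alg}$ preserves and reflects fibrations, cofibrations and weak equivalences. It therefore induces an equivalence between the homotopy categories and between the simplicial localizations.
\end{theo}

\begin{proof}
It is enough to describe the three classes in categorical terms. Theorem~\ref{theo:Pullback} does so for fibrations. By the retract argument, which uses no limit or colimit, the acyclic cofibrations are the maps with the left lifting property with respect to fibrations.

We claim that the weak equivalences are the composites $pi$, where $i$ is an acyclic cofibration and $p$ is a left inverse of an acyclic cofibration. Such a composite is a weak equivalence by the two-out-of-three axiom. Conversely, a weak equivalence factors into an acyclic cofibration $i$ followed by an acyclic fibration $p$. The target of $p$ is cofibrant, so $p$ has a section. The first component of this section is an injective quasi-isomorphism, which proves the claim.

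Finally, the cofibrations are the maps with the left lifting property with respect to acyclic fibrations.
\end{proof}

\section{Colimits}

From now on, $\PP$ is an arbitrary Koszul operad.

\subsection{Main theorem}

\begin{theo}\label{theo:Coeq}
The category $\Cat$ has coequalizers if and only if, for every graded vector space $K$,
\begin{equation}\label{eq:Star}\tag{$\star$}
H^2_{U(K)}\big(U(0)\big)=0\qquad\text{and}\qquad H^3_{U(K)}(\KK)=0\ .
\end{equation}
\end{theo}

The first condition says that $U(K)/U(0)$ is a cofree comodule, and the second one that $U(K)$ has global dimension at most two. Both depend only on $q\PP$.

\subsection{Colimits are computed in chain complexes}

\begin{lemm}\label{lemm:Colim}
A small diagram in $\Cat$ has a colimit if and only if its colimit in dg coalgebras is quasi-free. The two colimits then agree.
\end{lemm}

\begin{proof}
One direction is clear. Let $C$ be the colimit in dg coalgebras, and suppose that a colimit $L$ exists in $\Cat$. For every complex $V$, the dg coalgebra $\CC(V)$ is quasi-free. So the canonical map $C\to L$ induces a bijection $\Hom(L,\CC(V))\to\Hom(C,\CC(V))$, that is a bijection between the chain maps $L\to V$ and the chain maps $C\to V$. By the Yoneda lemma, it is an isomorphism.
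\end{proof}

\begin{prop}\label{prop:Pushout}
The category $\Cat$ has binary coproducts if and only if $\PP$ is unary, and it then has all coproducts. If $\PP$ is not unary, an $\infty$-morphism that admits all pushouts is surjective as a map of coalgebras. In particular, a cofibration that admits all pushouts is then an isomorphism.
\end{prop}

\begin{proof}
If $\PP$ is unary, the functor $\CC(-)$ commutes with direct sums, so coproducts exist. Otherwise, take $e\ne0$ in $\CC^{(1)}(n)$ with $n\ge2$, and a space $W$ with basis $w_2,\ldots,w_n$. Let $C$ be a nonzero coalgebra, embedded in $\CC(V)$ with $V=\Prim C$, and let $v\ne0$ in $V$. The embedding $C\oplus\CC(W)\to\CC(V\oplus W)$ is bijective on primitive elements and misses $e\otimes v\otimes w_2\otimes\cdots\otimes w_n$. So $C\oplus\CC(W)$ is not cofree, by Lemma~\ref{lemm:Cofree}--(2). This rules out coproducts. It also proves the second assertion, since the pushout of $f$ along the zero map to $\CC(W)$ is the direct sum of the cokernel of $f$ and $\CC(W)$. The last assertion follows from Lemma~\ref{lemm:Cofree}--(1).
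\end{proof}

\subsection{Proof of Theorem~\ref{theo:Coeq}: necessity}

\begin{proof}
Suppose that coequalizers exist. We view $K$ as a complex with zero differential and write $U:=U(K)$. We grade the dg coalgebra $\CC(K\oplus\KK)$ by the degree in the summand $\KK$. Its parts of degree zero and one are $\CC(K)$ and $U$.

The coequalizer of the inclusion $\CC(\KK)\to\CC(K\oplus\KK)$ and the zero map has $\CC(K)$ in degree zero and $U/U(0)$ in degree one. By Lemmas~\ref{lemm:Colim} and~\ref{lemm:Linear}, the comodule $U/U(0)$ is cofree. Hence
$$H^2_U\big(U(0)\big)\cong H^1_U\big(U/U(0)\big)=0\ .$$

Now let $N:=U/\KK$, with the differential induced by that of $\CC$, and put it in degree one. We define two homogeneous morphisms of dg coalgebras
$$f,g\colon\CC(K\oplus\KK)\to\CC(K\oplus N)$$
by their projections onto $K\oplus N$. In degree zero, both are the canonical map $\CC(K)\to K$. In degree one, we take the quotient map $U\to N$ for $f$, and zero for $g$. In higher degrees, both vanish. Their coequalizer $D$ satisfies $D_0=\CC(K)$, and there is an exact sequence of comodules
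$$0\to\KK\to U\to U\otimes N\to D_1\to0\ .$$
The comodule $D_1$ is cofree for the same reason as before, so $H^3_U(\KK)\cong H^1_U(D_1)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:Coeq}: sufficiency}

Every graded coalgebra is a $\CC(1)$-comodule, through the arity one part of its coproduct.

\begin{lemm}\label{lemm:ArityOne}
Under condition~\eqref{eq:Star}, the $\CC(1)$-comodule $\CC(n)\otimes_{\Sy_n}V^{\otimes n}$ is cofree for all $n$ and $V$.
\end{lemm}

\begin{proof}
Write $U(K)=\bigoplus_mU_m$ according to the degree in $K$. By \eqref{eq:Star}, there is a homogeneous isomorphism of $U(K)$-comodules $U(K)/U_0\cong U(K)\otimes N$, with $N$ in positive degrees. For $m\ge1$, it gives an isomorphism of $\CC(1)$-comodules
$$U_m\cong\bigoplus_{j<m}U_j\otimes N_{m-j}\ .$$
Since $U_0=\CC(1)$, every $U_m$ is cofree by induction. For $K=\KK^m$, the multilinear part of $U_m$ is a direct summand isomorphic to $\CC(m+1)$. So every $\CC(n)$ is cofree, and so is the direct summand $\CC(n)\otimes_{\Sy_n}V^{\otimes n}$ of $\CC(n)\otimes V^{\otimes n}$.
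\end{proof}

The main step is the following elimination lemma, which is proved in Appendix~\ref{app:Lemma}. Notice that a $\CC(1)$-subcomodule of $\CC(1)\otimes W$ is a subcoalgebra of $\CC(W)$, so one can form the quotient by it.

\begin{lemm}\label{lemm:Key}
Assume condition~\eqref{eq:Star}. Let $M\subset\CC(1)\otimes W$ be a subcomodule that is a quotient of a cofree $\CC(1)$-comodule. Then the graded coalgebra $\CC(W)/M$ is cofree.
\end{lemm}

\begin{proof}[End of the proof of Theorem~\ref{theo:Coeq}]
Assume \eqref{eq:Star}. By Lemma~\ref{lemm:Colim}, it is enough to show that the coequalizer of two morphisms $f,g\colon X=\CC(V)\to Y$ of cofree graded coalgebras is cofree. Put
$$X_n:=\CC(n)\otimes_{\Sy_n}V^{\otimes n}\ ,\qquad X_{\le n}:=X_1\oplus\cdots\oplus X_n\ ,\qquad Y^{[n]}:=Y/(f-g)(X_{\le n})\ .$$
The space $X_{\le n}$ is a subcoalgebra, and $Y^{[n]}$ is the coequalizer of the restrictions of $f$ and $g$ to it. The coequalizer of $f$ and $g$ is the colimit of the $Y^{[n]}$. By Lemma~\ref{lemm:Cofree}--(4), it remains to prove that each $Y^{[n]}$ is cofree. This holds for $Y^{[0]}=Y$.

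Suppose that $Y^{[n-1]}=\CC(W)$, and let $\delta\colon X_n\to\CC(W)$ be the map induced by $f-g$. Let $x\in X_n$. The terms of arity at least two in the coproduct of $x$ involve only elements of $X_{\le n-1}$, on which $f$ and $g$ agree in $Y^{[n-1]}$. So the coproduct of $\delta(x)$ has only terms of arity one. This means that $\delta(x)\in\CC(1)\otimes W$. Moreover, $\delta$ is a map of $\CC(1)$-comodules, as a difference of two such maps. By Lemma~\ref{lemm:ArityOne}, its image $M$ satisfies the hypothesis of Lemma~\ref{lemm:Key}. Hence $Y^{[n]}=\CC(W)/M$ is cofree.
\end{proof}

\subsection{The Nielsen--Schreier property}

\begin{coro}\label{coro:NS}
Suppose that $E(1)=0$. The following assertions are equivalent.
\begin{enumerate}
\item The category $\Cat$ has coequalizers.
\item We have $H^2_{U(K)}(\KK)=0$ for every $K$.
\item Every quotient of a cofree graded coalgebra is cofree.
\end{enumerate}
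When they hold, every $\infty$-morphism has an image: it factors into a surjection of quasi-free dg coalgebras followed by a cofibration.
\end{coro}

\begin{proof}
Here $U(0)=\KK$, so (1) and (2) are equivalent by Theorem~\ref{theo:Coeq} and Lemma~\ref{lemm:Comod}--(2). Assertion (3) implies (1) by Lemma~\ref{lemm:Colim}, and it implies the last statement.

Assume (2), and let $C^{[0]}\to D$ be a surjection from a cofree graded coalgebra. Define $C^{[i+1]}$ as the quotient of $C^{[i]}$ by the primitive elements that vanish in $D$. Since $\CC(1)=\KK$, Lemma~\ref{lemm:Key} applies to any space of primitive elements. So every $C^{[i]}$ is cofree, and so is their colimit $C$. A primitive element of $C$ comes from a primitive element of some $C^{[i]}$. Hence the surjection $C\to D$ is injective on primitive elements, and it is an isomorphism.
\end{proof}

\begin{remark}
Suppose moreover that $E$ is finite dimensional in each arity. The space $H^2_{U(K)}(\KK)$ is a Schur functor of $K$, so its vanishing can be tested on finite dimensional spaces concentrated in any fixed degree. The graded dual of $U(K)$ is then, up to suspension, the enveloping algebra of a free $(q\PP)^!$-algebra, and (2) says that it is a free associative algebra. This is the first of the two conditions in Umirbaev's criterion for Nielsen--Schreier varieties \cite{Umi94}, see also \cite[Introduction]{DU23}. Assertion (3) is the Nielsen--Schreier property in the language of coalgebras.
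\end{remark}

\section{Equalizers and model category structures}

\subsection{Main theorem}

\begin{theo}\label{theo:Model}
The following assertions are equivalent.
\begin{enumerate}
\item The category $\Cat$ has equalizers.
\item It has finite colimits.
\item The operad $\PP$ is unary and $q\PP^{(3)}=0$.
\item The category $\Cat$ has all small limits and colimits.
\end{enumerate}
When they hold, $\Cat$ is a model category in which every object is fibrant and cofibrant.
\end{theo}

For unary operads, this parallels the classical relation between global dimension two and the existence of universal projective envelopes of modules, see \cite{AM93}.

\begin{proof}
$(1)\Rightarrow(2)$. Like any coalgebra over a comonad, a dg coalgebra $C$ is the equalizer of two morphisms $\CC(C)\rightrightarrows\CC(\CC(C))$. Let $X$ be their equalizer in $\Cat$. It comes with a map $r\colon X\to C$, through which every morphism from a quasi-free dg coalgebra to $C$ factors uniquely. Suppose that $C$ is the colimit of a diagram of quasi-free dg coalgebras. Its structure maps lift to $X$, compatibly by uniqueness, and they define a section of $r$. So $C$ is quasi-free by Lemma~\ref{lemm:Cofree}--(4).

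$(2)\Leftrightarrow(3)$. By Proposition~\ref{prop:Pushout}, we can suppose that $\PP$ is unary. Then $U(K)=U(0)=\CC(1)$ for all $K$, and the first condition in \eqref{eq:Star} is automatic. Since the algebra $q\PP$ is Koszul, the space $H^3_{\CC(1)}(\KK)$ is isomorphic to $q\PP^{(3)}$, up to a shift. We conclude with Theorem~\ref{theo:Coeq}.

$(3)\Rightarrow(4)$. The category has coequalizers and all coproducts, so it is cocomplete. Testing against the objects $\CC(V)$ shows that its epimorphisms are surjective, so it is co-well-powered. Any element of $\CC(A)$ lies in $\CC(A')$ for a finitely generated $\PP_\infty$-subalgebra $A'\subset A$. So the finitely generated $\PP_\infty$-algebras provide a set of generators. By the dual of the special adjoint functor theorem \cite[Section~V.8]{ML98}, the constant diagram functor has a right adjoint for every small shape. Hence all small limits exist.

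The implication $(4)\Rightarrow(1)$ is clear. The last statement follows from Theorem~\ref{theo:Vallette}--(2).
\end{proof}

\subsection{Examples}

A dimension count rules out coequalizers for most of the classical operads.

\begin{prop}\label{prop:Count}
Suppose that $E(n)=0$ for $n\ge3$ and that $m:=\dim E(2)$ is finite. If $\Cat$ has coequalizers, then $\dim q\PP^{(2)}(3)\le m^2$.
\end{prop}

\begin{proof}
Let $K=\KK^2$, and denote by $U^{(i)}_j$ the part of $U(K)$ of weight $i$ and of degree $j$ in $K$. The elements of $U^{(1)}_1$ are primitive in the cofree comodule $U(K)/U(0)$. So the coaction induces a surjection
$$U^{(2)}_2\to U^{(1)}_1\otimes U^{(1)}_1\ .$$
The multilinear part of the source is $s^2qR(3)$, of dimension $3m^2-\dim q\PP^{(2)}(3)$. That of the target has dimension $2m^2$.
\end{proof}

\begin{examples}\leavevmode
\begin{itemize}
\item[$\diamond$] The pair $\big(m,\dim q\PP^{(2)}(3)\big)$ equals $(1,2)$ for Lie algebras and $(2,9)$ for pre-Lie algebras. It equals $(2,6)$ for associative, Poisson, Gerstenhaber and Batalin--Vilkovisky algebras, see \cite[Chapter~13]{LV12}. So none of the corresponding categories has coequalizers. The associative case is due to Ornaghi \cite{Orn26}.

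\item[$\diamond$] The enveloping algebra of a free Lie algebra is free, so $C_\infty$-algebras have coequalizers and images. The same holds for homotopy permutative algebras, since pre-Lie algebras form a Nielsen--Schreier variety \cite{DU23}.

\item[$\diamond$] Let $\PP$ be any augmented operad, presented with its whole augmentation ideal as space of generators. Then $\CC$ is the bar construction of $\PP$, which is a cofree graded cooperad. Cutting a tree along the path from the root to the last leaf shows that $U(K)$ is a tensor coalgebra. So $H^j_{U(K)}$ vanishes for $j\ge2$, and coequalizers exist. Their existence thus depends on the chosen resolution of $\PP$.

\item[$\diamond$] If moreover $\PP$ is unary, then $q\PP^{(2)}=0$ and Theorem~\ref{theo:Model} applies. So the homotopy modules over an augmented algebra, with their $\infty$-morphisms, form a model category.

\item[$\diamond$] Let $\PP$ be the exterior algebra on $r$ odd generators. The case $r=1$ is that of mixed complexes. The category $\Cat$ is a model category for $r\le2$. For $r\ge3$, it has coproducts, but neither equalizers nor coequalizers.
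\end{itemize}
\end{examples}

\appendix

\section{The elimination lemma}\label{app:Lemma}

The proof of Lemma~\ref{lemm:Key} combines two classical devices: polarization, and the elimination of generators one at a time, as in Lazard's treatment of free Lie algebras. After polarization, each variable occurs at most once. So each elimination becomes a linear problem over an enveloping coalgebra.

\begin{proof}[Proof of Lemma~\ref{lemm:Key}]
We proceed in three steps.

\smallskip
\noindent
\emph{Step 1: the linear problem.} Let $K$ be any graded vector space and let $U:=U(K)$. We view $\CC(1)$-comodules as $U$-comodules through the inclusion $U(0)\subset U$. By hypothesis, there is an exact sequence $0\to M'\to J\to M\to0$, where $J$ is a direct sum of shifts of $U(0)$. It gives an exact sequence
$$H^2_U(J)\to H^2_U(M)\to H^3_U(M')\ .$$
The outer terms vanish by \eqref{eq:Star} and Lemma~\ref{lemm:Comod}--(2). So $H^2_U(M)=0$. By Lemma~\ref{lemm:Comod}--(1), the quotient of a cofree $U$-comodule by a subcomodule isomorphic to $M$ is cofree.

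\smallskip
\noindent
\emph{Step 2: the multilinear problem.} Fix $n\ge1$, and let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\KK^n$. We also write $\varepsilon_i$ for the corresponding element of $\NN^n$. For $0\le i\le n$, consider the $\NN^n$-graded coalgebra
$$D^{[i]}:=\CC(W\otimes\KK^n)\big/\big(M\otimes\varepsilon_1\oplus\cdots\oplus M\otimes\varepsilon_i\big)\ .$$
For an $\NN^n$-graded space $D$, let $\tau D$ be the sum of its components with multidegree in $\{0,1\}^n$. When $D$ is a coalgebra, this is a subcoalgebra, and $\tau\CC(Z)=\tau\CC(\tau Z)$ for every $Z$. We claim that, for each $i$, there is a homogeneous isomorphism of coalgebras
$$\tau D^{[i]}\cong\tau\CC(Z)$$
for some $\NN^n$-graded space $Z=\tau Z$ that vanishes in multidegree zero.

This is clear for $i=0$. Suppose that it holds for $i-1$. In multidegree $\varepsilon_i$, the isomorphism identifies the $\CC(1)$-comodules $\CC(1)\otimes W\otimes\varepsilon_i$ and $\CC(1)\otimes Z_{\varepsilon_i}$. Let $\widetilde{M}\subset\CC(1)\otimes Z_{\varepsilon_i}$ be the image of $M\otimes\varepsilon_i$. Then
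$$\tau D^{[i]}\cong\tau\big(\CC(Z)/\widetilde{M}\big)\ .$$
Write $Z=K\oplus N$, where the $i$-th coordinate of the multidegree is $0$ on $K$ and $1$ on $N$. For the grading by this coordinate, the coalgebra $\CC(Z)/\widetilde{M}$ has
$$\CC(K)\quad\text{in degree zero}\qquad\text{and}\qquad\big(U(K)\otimes N\big)/\widetilde{M}\quad\text{in degree one}\ .$$
The latter comodule is cofree by Step~1. Choose a projection onto its space $N'$ of primitive elements that is homogeneous for the $\NN^n$-grading. By Lemma~\ref{lemm:Linear}, the parts of degree at most one of $\CC(Z)/\widetilde{M}$ and of $\CC(K\oplus N')$ are isomorphic $\NN^n$-graded coalgebras. Applying $\tau$ proves the claim for $i$, with the space $K\oplus\tau N'$.

\smallskip
\noindent
\emph{Step 3: polarization.} For a finite dimensional vector space $V$ in degree $0$, put
$$D(V):=\CC(W\otimes V)/(M\otimes V)\ .$$
This is a Schur functor of $V$, and its coproduct comes from a map of $\Sy$-modules. So $\Prim D(V)$ is a Schur functor too. By Maschke's theorem, there is a natural projection of $D(V)$ onto it. This projection induces a morphism of coalgebras
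$$\Xi_V\colon D(V)\to\CC\big(\Prim D(V)\big)\ ,$$
which again comes from a map of $\Sy$-modules. The arity $n$ component of this map is the part of $\Xi_{\KK^n}$ of multidegree $(1,\ldots,1)$.

We have $D(\KK^n)=D^{[n]}$. By Step~2, the restriction of $\Xi_{\KK^n}$ to $\tau D^{[n]}$ is a homogeneous morphism
$$\tau\CC(Z)\to\tau\CC(Z')\ ,\qquad\text{with}\quad Z':=\tau\Prim D^{[n]}\ ,$$
which is bijective on primitive elements. Extend its projection $\tau\CC(Z)\to Z'$ by zero on the other multidegrees. This defines a homogeneous morphism $\CC(Z)\to\CC(Z')$ that extends the given one, and it is an isomorphism by Lemma~\ref{lemm:Cofree}--(2). Hence $\Xi_{\KK^n}$ is bijective in multidegree $(1,\ldots,1)$.

Since this holds for every $n$, the map $\Xi_V$ is an isomorphism for every $V$. The case $V=\KK$ shows that $\CC(W)/M$ is cofree.
\end{proof}

\end{document}
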